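# A short proof of exponential stability for the Boltzmann equation with mixed specular and diffuse reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Duan proved that the Maxwellian is exponentially stable for a hard-sphere gas that is reflected specularly by two parallel plates and diffusely by the rest of its container. We give a short proof that needs only a Lipschitz boundary. The main point is that the $L^2$–$L^\infty$ estimate already forces exponential decay once the $L^2$ norm is known to decrease strictly. No hypocoercivity estimate is needed. A contraction for the wall flux replaces the stochastic cycles.

## 1. Introduction

Let $\Omega\subset\{x\in\mathbb R^3:|x_1|<L\}$ be a bounded, connected, open set with Lipschitz boundary and outward normal $n$. Put
$$\Sigma_s=\partial\Omega\cap\{|x_1|=L\},\qquad \Sigma_d=\partial\Omega\cap\{|x_1|<L\},\qquad \mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}.$$
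With $D=\partial_t+v\cdot\nabla_x$, we consider
$$
\begin{aligned}
DF&=Q(F,F) &&\text{for } x\in\Omega,\\
F(t,x,v)&=F(t,x,-v_1,v_2,v_3) &&\text{for } x\in\Sigma_s,\\
F(t,x,v)&=\sqrt{2\pi}\,\mu(v)\int F(t,x,u)\,(n\cdot u)_+\,du &&\text{for } x\in\Sigma_d,\ n\cdot v<0.
\end{aligned}\tag{1}
$$
The collision operator is the difference of a gain term and a loss term:
$$Q(G,H)=Q^+(G,H)-Q^-(G,H)=\int_{\mathbb R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,\big[G(u')H(v')-G(u)H(v)\big]\,d\omega\,du,$$
where $v'=v-((v-u)\cdot\omega)\omega$ and $u'=u+((v-u)\cdot\omega)\omega$. The equation is meant in distributions. The initial and boundary conditions are meant in the sense of traces (§3).

**Theorem.** *Let $w(v)=e^{\theta|v|^2}$ with $0<\theta<1/4$. There are $\delta,C,\lambda>0$ with the following property. If*
$$\iint\sqrt\mu\,f_0\,dx\,dv=0\quad\text{and}\quad\|wf_0\|_\infty\le\delta,$$
*then (1) has a global solution $F=\mu+\sqrt\mu f$ with $f(0)=f_0$, and for every $t\ge0$*
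$$\iint\sqrt\mu\,f(t)\,dx\,dv=0,\qquad \|wf(t)\|_\infty\le Ce^{-\lambda t}\|wf_0\|_\infty .$$
*It is the only solution with this datum for which $wf$ is bounded on bounded time intervals. If $F(0)\ge0$, then $F\ge0$.*

### Previous results

For smooth $\Omega$ (their standing assumption is $C^1$), this is Theorem 1 of Chen and Duan [4]. Theirs is the only proof I know. It follows Guo's $L^2$–$L^\infty$ method [10] and has two long parts.

The first part proves exponential decay in $L^2$. Density, momentum and temperature are estimated with test functions that solve elliptic boundary problems. This method is due to Esposito, Guo, Kim and Marra [6]. The version in [4] rests on the Korn inequality and $H^2$ estimates of Bernou, Carrapatoso, Mischler and Tristani [1]. The second part transfers the decay to $L^\infty$ by expanding the solution over many diffuse reflections, the "stochastic cycles".

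Results for related boundary conditions also prove $L^2$ hypocoercivity first. Briant and Guo [2] treat a constant accommodation coefficient. Medina [12] treats variable coefficients at small Knudsen number, including cylinders with diffuse bases and a specular side.

### What is new

1. **Exponential decay in $L^2$ is not needed as an input.** By the elementary Lemma 5, strict decrease of the $L^2$ norm suffices. Strict decrease holds because a bounded polynomial is constant (Lemma 3). We use no macroscopic estimates, elliptic problems, Korn or Poincaré inequalities, or averaging lemmas.
2. **There are no stochastic cycles.** A trajectory is followed only until it first meets $\Sigma_d$ (Lemma 2).
3. **The result is more general.** Lipschitz domains are allowed, for example boxes and cylinders with specular ends. Positivity and uniqueness are proved in full, and uniqueness requires no smallness of the competing solution.

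The only results quoted from kinetic theory are three textbook facts about the collision operator, stated in §2. Lemma 5 is proved by contradiction, so $\lambda$ is not explicit; the theorem in [4] does not assert an explicit rate either. We neither use nor reprove the auxiliary $L^2$ result of [4] for other partitions of the boundary.

Several ideas are borrowed. The second Duhamel iteration in Lemma 4 comes from Vidav [14] and Guo [10], and the unfolding across the plates is used in [4]. Lemma 1 is the Darrozès–Guiraud inequality [5]. Proving decay by excluding neutral eigenvalues is classical [13, 14]. Lemma 5 resembles the theorem of Ionescu Tulcea and Marinescu [11], with their compactness hypothesis replaced by the idea behind Grothendieck's theorem on subspaces of $L^\infty$ [9]. Glück [8] has related results for hyperbounded operators.

## 2. The collision operator

Write $F=\mu(1+h)$, so that $f=\sqrt\mu\,h$. Set
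$$m=\frac1{w\sqrt\mu}\ge1,\qquad M=\mu m=(2\pi)^{-3/4}e^{-(\frac14+\theta)|v|^2},$$
$$\|h\|=\operatorname{ess\,sup}\frac{|h|}{m}=\|wf\|_\infty,\qquad \|h(t)\|_2^2=\iint|h(t)|^2\mu\,dx\,dv .$$
For functions of time, the supremum includes $t\in(0,T)$. The *mass* of $h(t)$ is $\iint h(t)\mu\,dx\,dv$.

Put $\Gamma(g,h)=\mu^{-1}Q(\mu g,\mu h)$ and $\mathcal Lh=-\Gamma(1,h)-\Gamma(h,1)$. Then (1) becomes
$$Dh+\mathcal Lh=\Gamma(h,h),$$
with the boundary conditions
$$h\text{ is even in }v_1\text{ on }\Sigma_s,\qquad h=\Pi h\ \text{ on }\Sigma_d\text{ for }n\cdot v<0.\tag{2}$$
Here, for $x\in\Sigma_d$,
$$\Pi h(t,x)=\int h(t,x,u)\,d\sigma_x(u),\qquad d\sigma_x=\sqrt{2\pi}\,\mu(u)\,(n(x)\cdot u)_+\,du,$$
and $\sigma_x$ is a probability measure.

We use the following classical facts; see [3, Chapters 3 and 7] or [7, Chapter 3].

**(C1)** $\displaystyle\int Q^+(G,H)\,dv=\int Q^-(G,H)\,dv=2\pi\iint|v-u|\,G(u)H(v)\,du\,dv$.

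**(C2)** For real $\psi(v)$ we have $\int\psi\,\mathcal L\psi\,\mu\,dv\ge0$. Equality holds only if $\psi\in\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$, and then $\mathcal L\psi=0$.

**(C3)** (Hilbert, Grad.) We have $\mathcal L=\nu-K$. The function $\nu(v)$ is radial, and $2\beta(1+|v|)\le\nu(v)\le C(1+|v|)$ for some $\beta>0$. Moreover
$$\sqrt{\mu(v)}\,K\psi(v)=\int k(v,u)\sqrt{\mu(u)}\,\psi(u)\,du,\qquad |k(v,u)|\le C(r+r^{-1})e^{-(r^2+q^2)/8},$$
where $r=|v-u|$ and $q=(|v|^2-|u|^2)/r$.

We need three consequences. Since $w(v)/w(u)=e^{\theta rq}\le e^{\theta(r^2+q^2)/2}$, both $|k(v,u)|$ and $|k(v,u)|\,w(v)/w(u)$ are at most $\kappa(v-u)$, where
$$\kappa(z)=C(|z|+|z|^{-1})e^{-(1-4\theta)|z|^2/8}\in L^1\cap L^2(\mathbb R^3).$$
Also $|v|M\in L^1\cap L^2(\mathbb R^3)$. Hölder's inequality therefore gives, uniformly in $v$ and $x$,
$$\frac{|K\psi(v)|}{m(v)}+\Big|\int\psi\,d\sigma_x\Big|\le C\,\|\psi/m\|_{L^p(dv)}\qquad\text{for }p=2\text{ and }p=\infty,\tag{3}$$
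and
$$\sqrt{\mu(v)}\,|K\psi(v)|\le C\,\|\psi\|_{L^2(\mu\,dv)}.\tag{4}$$
Finally, conservation of energy gives $M(u')M(v')=M(u)M(v)$. Thus $Q^+(M,M)=Q^-(M,M)\le C\nu M$, and so
$$\|\Gamma(g,h)/\nu\|\le C\|g\|\,\|h\|.\tag{5}$$

## 3. Transport

### Traces

For fixed $v$, the map $(t,x)\mapsto x-tv$ from $\mathbb R\times\partial\Omega$ to $\mathbb R^3$ has Jacobian $|n\cdot v|$. The area formula gives, for $\phi\ge0$,
$$\int_{\mathbb R}\int_{\partial\Omega}\phi(t,x)\,|n\cdot v|\,dS\,dt=\int_{\mathbb R^3}\ \sum_{t:\ y+tv\in\partial\Omega}\phi(t,y+tv)\,dy.\tag{6}$$
Hence, for almost every $(y,v)$, the line $t\mapsto(t,y+tv,v)$ meets the boundary finitely often, and only at points where $n$ exists and $n\cdot v\ne0$. It enters $\Omega$ where $n\cdot v<0$ and leaves where $n\cdot v>0$. Also, a boundary set is null for $|n\cdot v|\,dt\,dS\,dv$ exactly when almost every line avoids it.

Suppose $\|h\|+\|Dh/\nu\|<\infty$ on $(0,T)\times\Omega\times\mathbb R^3$. In the coordinates $(t,y,v)$ we have $D=\partial_t$, so $h$ is Lipschitz on each interior segment of almost every line. This defines $h(t)$ for every $t\in[0,T]$, as well as the boundary values of $h$. All these traces are bounded by $m\|h\|$.

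We call such an $h$ *admissible* if it satisfies (2). By (5), every solution of (1) with $\|h\|<\infty$ is admissible.

**Lemma 1.** *Let $h$ be real and admissible. Let $\Phi(r)$ be one of $\pm r$, $r^2$, $|r|$ or $r_-=\max(-r,0)$, with $\Phi'(0)=0$ in the last two cases. Then*
$$\iint\Phi(h(t))\,\mu\le\iint\Phi(h(0))\,\mu+\int_0^t\!\!\iint\Phi'(h)\,Dh\;\mu .$$
*In particular, the mass is constant if $\int Dh\,\mu\,dv=0$.*

*Proof.* Integrate $D\Phi(h)=\Phi'(h)Dh$ along each line, and then against $\mu\,dy\,dv$. All integrals converge because $\nu m^2\mu=\nu w^{-2}$ is integrable. By (6), the right side of the claimed inequality minus its left side equals
$$\int_0^t\int_{\partial\Omega}\Big(\int\Phi(h)\,\mu\;n\cdot v\,dv\Big)\,dS\,ds.$$
On $\Sigma_s$ we have $n=\pm e_1$, so the inner integral vanishes by symmetry. On $\Sigma_d$ it equals $(2\pi)^{-1/2}\big[\Pi\Phi(h)-\Phi(\Pi h)\big]$, which is nonnegative by Jensen's inequality. ∎

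### Trajectories

Let $\zeta$ be the $4L$-periodic function with $\zeta(r)=r$ on $[-L,L]$ and $\zeta(r)=2L-r$ on $[L,3L]$. The backward trajectory from $(x,v)$, reflected at the plates, is
$$X_s=\big(\zeta(x_1-sv_1),\,x_2-sv_2,\,x_3-sv_3\big),\qquad V_s=\big(\zeta'(x_1-sv_1)v_1,\,v_2,\,v_3\big).$$
The starting point may be interior, or on the boundary with $n\cdot v>0$. We stop at the first time $\tau=\tau(x,v)>0$ at which $X_s\in\Sigma_d$.

Reflection preserves the boundary measure. By induction on the number of reflections, the statements above about almost every line therefore hold for almost every trajectory. Note that
$$|V_s|=|v|,\qquad \tau\le\frac{\operatorname{diam}\Omega}{|(v_2,v_3)|}.\tag{7}$$

Let $a=\nu+b$, where $b\ge-\beta$ is a constant. Thus $a\ge\beta(1+|v|)$. Define
$$\mathcal Tg(t,x,v)=\int_0^{\min(t,\tau)}e^{-a(v)s}\,g(t-s,X_s,V_s)\,ds.$$
Since $a$ and $m$ are radial, $|\mathcal Tg|\le m\,\|g/a\|$.

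**Lemma 2.** *If $\|h_0\|+\|g/a\|<\infty$, there is a unique admissible $h$ with $Dh+ah=g$ and $h(0)=h_0$. With $C$ independent of $T$ and $b$,*
$$\|h-\mathcal Tg\|\le C\big(\|h_0\|+\|\Pi\mathcal Tg\|_\infty\big),\qquad \|h\|\le C\big(\|h_0\|+\|g/a\|\big).\tag{8}$$

*Proof.* First prescribe a bounded incoming value $\rho(t,x)$ on $\Sigma_d$, and keep the specular condition on $\Sigma_s$. Integration along trajectories shows that this problem has exactly one solution, namely $h=\mathcal Ih_0+\mathcal J\rho+\mathcal Tg$, where
$$\mathcal Ih_0=\mathbf 1_{t<\tau}\,e^{-at}h_0(X_t,V_t),\qquad \mathcal J\rho=\mathbf 1_{t>\tau}\,e^{-a\tau}\rho(t-\tau,X_\tau).$$
We have $|\mathcal Ih_0|\le m\|h_0\|$ and $|\mathcal J\rho|\le e^{-\beta\tau}\|\rho\|_\infty\le m\|\rho\|_\infty$. The diffuse condition $\rho=\Pi h$ reads
$$(1-\Pi\mathcal J)\rho=\Pi\mathcal Ih_0+\Pi\mathcal Tg.\tag{9}$$

We claim that $\Pi\mathcal J$ is a strict contraction on $L^\infty((0,T)\times\Sigma_d)$. A bounded Lipschitz domain has the uniform interior cone property. So there is $\varepsilon>0$, and for each $x\in\partial\Omega$ a vector $v_x$ with $|v_x|\le1$, such that
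$$x-sv\in\Omega\qquad\text{whenever }0<s\le1\text{ and }|v-v_x|<2\varepsilon.$$
On this ball of velocities we have $\tau\ge1$ and $n\cdot v\ge0$. Hence $n\cdot v\ge\varepsilon$ on the concentric ball of radius $\varepsilon$. It follows that $\sigma_x\{\tau\ge1\}\ge c$, with $c>0$ independent of $x$. Therefore
$$\int e^{-\beta\tau}\,d\sigma_x\le1-c\,(1-e^{-\beta})<1,$$
which proves the claim.

Thus (9) has a unique bounded solution. By (3), it satisfies $\|\rho\|_\infty\le C(\|h_0\|+\|\Pi\mathcal Tg\|_\infty)$. This gives the first bound in (8). The second follows from the first, from (3), and from $|\mathcal Tg|\le m\|g/a\|$. ∎

## 4. The linearized equation

In §§4–5 functions may be complex-valued. Consider
$$Dh+\mathcal Lh=g,\qquad h(0)=h_0,\qquad h\text{ admissible}.\tag{10}$$
For $H=e^{-bt}h$, the equation is $DH+(\nu+b)H=KH+e^{-bt}g$. For $b>0$, (3) gives $\|KH/(\nu+b)\|\le C\|H\|/b$. Take $b$ large. Then Lemma 2 and the contraction principle show that (10) has a unique solution on every $[0,T]$, and
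$$\|h\|\le C_T\big(\|h_0\|+\|g/\nu\|\big).\tag{11}$$

Write $h(t)=S(t)h_0$ when $g=0$. By uniqueness, $S(t)$ is a semigroup. By Lemma 1 and (C1), it conserves mass.

**Lemma 3.** *We have $\|S(T)h_0\|_2\le\|h_0\|_2$ for all $T\ge0$. The inequality is strict if $T>1$ and $h_0\ne0$ has zero mass.*

*Proof.* Treating real and imaginary parts separately, we may assume that $h$ is real. Lemma 1 gives
$$\|h(T)\|_2^2+2\int_0^T\!\!\iint h\,\mathcal Lh\;\mu\le\|h_0\|_2^2,$$
and (C2) yields the first claim.

Suppose that $\|h(T)\|_2=\|h_0\|_2$, that $T>1$, and that the mass is zero. By (C2), $h(t,x,\cdot)$ is a polynomial for almost every $(t,x)$, and $Dh=-\mathcal Lh=0$. Thus $h$ is constant along trajectories.

If $t>1$ and $|(v_2,v_3)|>\operatorname{diam}\Omega$, then $\tau<t$ by (7). For almost every such $(t,x,v)$,
$$|h(t,x,v)|=|\Pi h(t-\tau,X_\tau)|\le C\|h\|.$$
The right side does not depend on $v$. A polynomial that is bounded on $\{|(v_2,v_3)|>\operatorname{diam}\Omega\}$ is constant on every ray from the origin not parallel to $e_1$, and hence is constant. So $h=h(t,x)$ for $1<t<T$.

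Now $Dh=0$ for all $v$ gives $\partial_th=0$ and $\nabla_xh=0$. Since $\Omega$ is connected and the mass is zero, $h=0$ for $1<t\le T$. Therefore $\|h_0\|_2=\|h(T)\|_2=0$. ∎

**Lemma 4.** *With $C$ independent of $T$,*
$$\|S(T)h_0\|\le Ce^{-\beta T}\|h_0\|+C\|h_0\|_2 .$$

*Proof.* All constants in this proof are independent of $T$. Let $H(t)=e^{\beta t}S(t)h_0$ on $[0,T]$, and take $a=\nu-\beta$. Then $DH+aH=KH$. By Lemma 3,
$$Y:=\sup_{t\le T}\|H(t)\|_2\le e^{\beta T}\|h_0\|_2.$$
Put $G=\mathcal TKH$ and $R=H-G$. Then $H=R+\mathcal TKR+\mathcal TKG$. Bounding $R$ by (8) and using (3), we get
$$\|H\|\le C\big(\|h_0\|+\|\Pi G\|_\infty+\|KG\|\big).\tag{12}$$

Fix $N\ge1$. Write $G=G_1+G_2$, where $G_2$ is the part of the integral defining $\mathcal TKH$ in which $|v|\le N$ and $s\ge1/N$. In the remaining part, either $a\ge\beta N$ or $s<1/N$. Hence
$$|G_1|/m\le CN^{-1}\|H\|.\tag{13}$$

Let $\varphi(t,x)=\|H(t,x,\cdot)\|_{L^2(\mu\,dv)}$, extended by zero outside $(0,T)\times\Omega$. By (4),
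$$|G_2|/m\le C_N\,\mathbf 1_{|v|\le N}\int_{1/N}^\infty e^{-\beta s}\,\varphi(t-s,X_s)\,ds.$$
For fixed $x\in\overline\Omega$ and $s>0$, substitute $y=x-sv$. Then $dv=s^{-3}dy$ and $X_s=(\zeta(y_1),y_2,y_3)$. For $|v|\le N$, the range of $y_1$ is covered by at most $2+Ns/L$ intervals on which $\zeta$ is an isometry. Consequently
$$\int_{|v|\le N}\varphi(t-s,X_s)^2\,dv\le s^{-3}\,(2+Ns/L)\,Y^2 .$$
Minkowski's inequality now gives
$$\|G_2(t,x,\cdot)/m\|_{L^2(dv)}\le C_NY.\tag{14}$$

Both (13) and (14) hold in the interior, and also on $\Sigma_d$ for outgoing velocities. Apply (3) with $p=\infty$ to $G_1$ and with $p=2$ to $G_2$. Then (12) becomes
$$\|H\|\le C\|h_0\|+CN^{-1}\|H\|+C_Ne^{\beta T}\|h_0\|_2.$$
By (11), $\|H\|$ is finite. Choose $N$ with $C/N\le1/2$, absorb the middle term, and use $\|S(T)h_0\|\le e^{-\beta T}\|H\|$. ∎

## 5. From strict decrease to exponential decay

**Lemma 5.** *Let $P$ be a probability measure and $\mathcal H$ a closed subspace of complex $L^2(P)$. Give $E=\mathcal H\cap L^\infty(P)$ the $L^\infty$ norm. Let $S:E\to E$ be linear. Suppose that, for some $A>0$ and all nonzero $u\in E$,*
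$$\|Su\|_{L^2}<\|u\|_{L^2},\qquad \|Su\|_{L^\infty}\le\tfrac12\|u\|_{L^\infty}+A\|u\|_{L^2}.$$
*Then the spectral radius of $S$ on $E$ is less than $1$.*

*Proof.* The operator $S$ is bounded on the Banach space $E$. Suppose its spectral radius is at least $1$. A spectral value $z$ of maximal modulus lies on the boundary of the spectrum, so it is an approximate eigenvalue. Thus $|z|\ge1$, and there are $u_j\in E$ with
$$\|u_j\|_{L^\infty}=1,\qquad \|(S-z)u_j\|_{L^\infty}\to0.$$
Since $|z|\ge1$, the second hypothesis gives
$$\|u\|_{L^\infty}\le2A\|u\|_{L^2}+2\|(S-z)u\|_{L^\infty}\qquad\text{for all }u\in E.\tag{15}$$

The unit ball of $E$ is convex, closed and bounded in $L^2$. After passing to a subsequence, $u_j$ therefore converges weakly in $L^2$ to some $u\in E$. Since $S$ is bounded for the $L^2$ norm, $Su=zu$. The first hypothesis forces $u=0$.

Let $N\ge4$. Because $u_j\rightharpoonup0$, we can successively select $N$ terms, relabelled $u_1,\dots,u_N$, such that
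$$\|(S-z)u_j\|_{L^\infty}\le\frac1N,\qquad |\langle u_i,u_j\rangle_{L^2}|\le\frac1N\quad(i\ne j).$$
By (15), $\|u_j\|_{L^2}\ge1/(4A)$ for each $j$.

For each of the $2^N$ choices of signs, the sum $U=\sum_j\pm u_j$ satisfies $\|U\|_{L^2}^2\le2N$ and $\|(S-z)U\|_{L^\infty}\le1$. By (15), outside a single null set, all these sums satisfy
$$|U|\le2A\sqrt{2N}+2.$$
At a given point, choose the signs to be those of $\operatorname{Re}u_j$, and then those of $\operatorname{Im}u_j$. This shows that $\sum_j|u_j|\le4A\sqrt{2N}+4$ almost everywhere. Since $|u_j|\le1$,
$$\frac N{16A^2}\le\sum_j\int|u_j|^2\,dP\le\int\sum_j|u_j|\,dP\le4A\sqrt{2N}+4 .$$
This is false for large $N$. ∎

We apply the lemma to $u=h/m$, with $P$ the normalization of the finite measure $w^{-2}dx\,dv$ on $\Omega\times\mathbb R^3$. Then $\|u\|_{L^\infty}=\|h\|$, and $\|u\|_{L^2}$ is a fixed multiple of $\|h\|_2$. Zero mass means that $u\in\mathcal H:=\{1/m\}^\perp$.

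By Lemmas 3 and 4, $S(T_0)$ satisfies both hypotheses when $T_0$ is large. Its powers therefore tend to zero in norm. So we can fix a multiple $T$ of $T_0$ such that
$$\|S(T)h_0\|\le\tfrac14\|h_0\|\qquad\text{whenever }h_0\text{ has zero mass}.\tag{16}$$

## 6. Proof of the theorem

From now on all functions are real.

### Existence and decay

Work on $[0,T]$, with $T$ as in (16). Let $\mathcal B(g,h)$ be the solution of (10) with zero initial datum and source $\Gamma(g,h)$. By (5) and (11), there is $B\ge1$ such that
$$\|S(\cdot)h_0\|\le B\|h_0\|,\qquad \|\mathcal B(g,h)\|\le B\|g\|\,\|h\|.$$
Put $\delta=1/(16B^3)$. Let $h_0=f_0/\sqrt\mu$ have zero mass and satisfy $\|h_0\|\le\delta$. On the ball $\|h\|\le2B\|h_0\|$ we have
$$\|\mathcal B(h,h)\|\le4B^3\|h_0\|^2\le\tfrac14\|h_0\|.$$
Hence the map $h\mapsto S(\cdot)h_0+\mathcal B(h,h)$ preserves this ball. Its Lipschitz constant there is at most $4B^2\|h_0\|\le1/4$. Its fixed point solves (1) on $[0,T]$.

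By Lemma 1 and (C1), this solution has zero mass at every time. By (16),
$$\|h(T)\|\le\tfrac14\|h_0\|+\tfrac14\|h_0\|=\tfrac12\|h_0\|.$$
We can therefore restart at $T,2T,\dots$. The traces match at these times, so we obtain a global solution. For $jT\le t\le(j+1)T$, it satisfies
$$\|h(t)\|\le2B\,2^{-j}\|h_0\|\le4B\,e^{-\lambda t}\|h_0\|,\qquad\lambda=\frac{\log2}T.$$
This is the asserted estimate.

### Uniqueness and positivity

One argument proves both. Work on any bounded time interval. For uniqueness, let $\widetilde F=\mu(1+\tilde h)$ be a second solution with the same datum and $\|\tilde h\|<\infty$, and put $U=|F-\widetilde F|$. For positivity, assume $F(0)\ge0$ and put $U=F_-$. In both cases $U(0)=0$, and we must show that $U=0$.

Since $m\ge1$, the functions $|F|$, $|\widetilde F|$ and $U$ are at most $CM$. Set
$$W=Q^+(U,M)+Q^+(M,U)+Q^-(U,M)+Q^-(M,U).$$
In the first case, bilinearity gives $|Q(F,F)-Q(\widetilde F,\widetilde F)|\le CW$. In the second case, $-\mathbf 1_{F<0}\,Q(F,F)\le CW$, because
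$$-F(u')F(v')\le U(u')|F(v')|+|F(u')|U(v'),\qquad \mathbf 1_{F(v)<0}\,F(u)F(v)\le|F(u)|\,U(v).$$
By (C1), $\int W\,dv\le C\int(1+|v|)\,U\,dv$.

Apply Lemma 1 to $h-\tilde h$ with $\Phi(r)=|r|$ in the first case, and to $1+h$ with $\Phi(r)=r_-$ in the second. For $y(t)=\iint U(t)\,dx\,dv$ and every $N\ge1$, we obtain
$$y(t)\le C\int_0^t\!\!\iint(1+|v|)\,U\le CN\int_0^ty(s)\,ds+Ce^{-N^2/4}.$$
The last step uses $U\le CM$ for $|v|>N$, and $C$ does not depend on $N$. Gronwall's inequality gives $y(t)\le Ce^{CNt-N^2/4}$. Letting $N\to\infty$ yields $y=0$. The theorem is proved. ∎
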